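\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ZI}{ZI}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\cat{C}}
\newcommand{\D}{\cat{D}}
\newcommand{\E}{\cat{E}}
\newcommand{\fmod}[1]{\cat{mod}_{#1}}
\newcommand{\restrict}[1]{\|_{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
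\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}
\title{Axioms for monoidal categories of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  The categories of coherent sheaves on schemes and on algebraic spaces of finite type are characterised among monoidal categories by intrinsic axioms.
  The axioms involve neither fibre functors nor dual objects, and apply in every characteristic and without separatedness; for schemes they do not even presuppose a symmetry.
  The axiom that makes a category algebraic is that it is finitely presented as a monoidal category.
  The proofs rest on a sheaf representation: every small braided monoidal category with finite colimits that tensor products preserve is the category of global sections of a stack of local monoidal categories on a spectral space.
  This space is the analogue of the prime spectrum of a ring that Barbosa and Heunen asked for.
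\end{abstract}
\maketitle

\section{Introduction}

A sheaf representation trades one complicated structure for simple ones that vary over a space, and the larger that space is, the more it says.
Barbosa and Heunen~\cite{bh} represent a monoidal category over the spectrum of its central idempotents.
For finitely generated abelian groups this spectrum is a single point, where one would like to see a point for every prime number.
They ask whether monoidal categories have an analogue of the prime spectrum of a ring, and they point to algebraic geometry and to characterisation theorems like~\cite{hk} as possible applications~\cite[Section~14]{bh}.
This article constructs the prime spectrum and uses it to determine which monoidal categories are categories of coherent sheaves.

The construction keeps centrality and gives up idempotence: open sets come from morphisms $a \colon A \to I$ into the tensor unit with $a \otimes A = A \otimes a$, such as $p \colon \mathbb{Z} \to \mathbb{Z}$.
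Call a monoidal category \emph{right exact} when it has finite colimits and the tensor product preserves them in each variable.
Call it \emph{local} when a morphism $A_1 + \cdots + A_n \to I$ is a regular epimorphism only if one of its components is.

\begin{theorem*}
  Every small right exact braided monoidal category $\C$ is the category of global sections of a stack of local monoidal categories on a spectral space $\Spec(\C)$.
\end{theorem*}

For the category $\Coh(X)$ of coherent sheaves on a noetherian scheme or algebraic space, this space is $X$.
To recognise such categories we therefore have to do two things: make the stalks look like modules, and make nearby stalks fit together algebraically.
For the first, call a subobject $J$ of $I$ an \emph{ideal}, write $JM$ for the image of $J \otimes M \to M$, and consider two pairs of axioms, one for schemes and one for algebraic spaces.
\begin{itemize}
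  \item[(S1)] Every object is a quotient of a finite direct sum of ideals.
  \item[(S2)] If $\m$ is a maximal ideal and every morphism $M \to I/\m$ is zero, then $JM=0$ for some ideal $J \not\subseteq \m$.
  \item[(A1)] The category is closed, and $[M,N]/J^n[M,N] \to [M,N/J^nN]$ is an isomorphism of pro-objects in $n$, for all objects $M,N$ and ideals $J$.
  \item[(A2)] In each stalk, every object annihilated by a power of the maximal ideal is a quotient of a finite direct sum of copies of $I$.
\end{itemize}
Axiom (S1) is the linear form of the condition that a topos be localic, (S2) is Nakayama's lemma, and (A1) is the Artin--Rees lemma.
For the second task a single axiom suffices: the category should be \emph{finitely presented}, in the sense that monoidal functors out of it commute with filtered colimits of their codomains (Definition~\ref{def:fp}).
The main result reads as follows; one may take $k=\mathbb{Z}$ or any field.

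\begin{theorem*}
  Let $k$ be a noetherian commutative ring, and $\C$ a small $k$-linear abelian right exact monoidal category whose objects are noetherian.
  \begin{enumerate}
    \item Axioms \textup{(S1)} and \textup{(S2)} force $\C$ to have a unique symmetry. The category $\C$ is monoidally equivalent to $\Coh(X)$ for a scheme $X$ of finite type over $k$ if and only if it satisfies \textup{(S1)} and \textup{(S2)} and is finitely presented.
    \item Let $k$ be excellent and $\C$ symmetric. Then $\C$ is symmetric monoidally equivalent to $\Coh(X)$ for an algebraic space $X$ of finite type over $k$ if and only if it satisfies \textup{(A1)} and \textup{(A2)} and is finitely presented.
  \end{enumerate}
\end{theorem*}

\begin{corollary*}
  Schemes and algebraic spaces of finite type over $k$ are dual to the monoidal categories in \textup{(1)} and \textup{(2)}, respectively.
\end{corollary*}

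It has long been known that $X$ can be recovered from its coherent sheaves~\cite{gabriel,bks,bc,hr}.
Deciding from intrinsic properties whether a given category arises from some $X$ is called the description problem.
Deligne solved it for gerbes~\cite{deligne:tannakiennes}, and Sch\"appi for stacks with the resolution property~\cite{schappi}, both in characteristic zero.
These theorems assume that dualisable objects generate, and Sch\"appi remarks that no recognition results were available beyond that case~\cite[Section~2]{schappi}.
The assumption already fails for the plane with a doubled origin~\cite{totaro}.
The theorem above does without it.
Part (2) may also be read as a representability theorem in the style of Artin~\cite{artin} that has no hypotheses on diagonals, obstructions, or openness of versality.

The sheaf representation owes much to Brandenburg~\cite{brandenburg}.
He introduced central morphisms under the name \emph{idals}, localised linear symmetric monoidal categories at them, glued along covers by two of them, and used this to describe monoidal functors out of quasi-coherent sheaves.
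Sections~\ref{sec:central}--\ref{sec:functoriality} organise these ideas into a spectrum, without linearity, by applying~\cite{bh} to pro-objects.
Treating open sets as pro-objects goes back to Deligne~\cite{deligne:appendix}.
Other spectra have been built from tensor ideals of objects~\cite{bks,hzg} and from subobjects of the unit~\cite{lz}.
To our knowledge the finite presentability of $\Coh(X)$ for algebraic spaces and both characterisations are new.

Sections~\ref{sec:central} and~\ref{sec:base} treat central morphisms and the space they define.
The structure presheaf is built in Section~\ref{sec:presheaf}, and Section~\ref{sec:sheaf} shows that it is a stack with local stalks, which gives the first theorem.
After the examples of Section~\ref{sec:examples}, Section~\ref{sec:functoriality} gives the universal property of the spectrum.
Section~\ref{sec:fp} proves that $\Coh(X)$ is finitely presented.
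The two halves of the main theorem occupy Sections~\ref{sec:schemes} and~\ref{sec:spaces}, and Section~\ref{sec:further} lists what is left open.

\section{Central morphisms}\label{sec:central}

This section collects the facts about central morphisms that we need; compare~\cite[Sections~2 and~3]{brandenburg}.
We work in a right exact monoidal category and suppress coherence isomorphisms.
Tensor products of regular epimorphisms are then regular epimorphisms.
For $a \colon A \to I$ and $b \colon B \to I$, a morphism $g \colon a \to b$ is a morphism $g \colon A \to B$ with $bg=a$, and $a^n \colon A^{\otimes n} \to I$ is the tensor power.

\begin{definition}
  A morphism $a \colon A \to I$ is \emph{central} when $a \otimes A = A \otimes a$.
\end{definition}

Monomorphisms into $I$, endomorphisms of $I$, and powers of central morphisms are central.
In a braided category, so are tensor products of central morphisms.

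\begin{lemma}\label{lem:central}
  Let $b \colon B \to I$ be central.
  \begin{enumerate}
    \item Every $g \colon A \to B$ satisfies $g \otimes b = bg \otimes B$.
    \item All $g,h \colon a \to b$ satisfy $g \otimes a = a \otimes h$.
    \item If $b$ has a section, it is invertible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Precompose $B \otimes b = b \otimes B$ with $g \otimes B$ for (1), and with $g \otimes h$ for (2).
  For (3), apply (1) to a section $g$ to get $gb = g \otimes b = B$.
\end{proof}

Any $a \colon A \to I$ induces a morphism $\bar a \colon \bar A \to I$ on the coequaliser $\bar A$ of $a \otimes A$ and $A \otimes a$.
It is central, because $A \otimes A \to \bar A \otimes \bar A$ is epic.
By Lemma~\ref{lem:central}(2), every morphism from $a$ to a central morphism factors through $\bar a$.
We say that $a$ \emph{covers} when $\bar a$ is invertible.

\begin{lemma}\label{lem:epi}
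  Let $e \colon A' \to A$ be a regular epimorphism. If $ae$ factors through a central morphism $b$, then so does $a^2$.
  A morphism into $I$ covers if and only if it is a regular epimorphism.
\end{lemma}
\begin{proof}
  If $h \colon ae \to b$, then $h \otimes ae = ae \otimes h$.
  This morphism factors through $A' \otimes e$ and through $e \otimes A'$, and hence through $e \otimes e$ by right exactness.
  The result is a morphism $a^2 \to b$.
  Taking $a$ to be the identity and $b=\bar e$ shows that $\bar e$ has a section, so a regular epimorphism $e$ covers.
  The converse holds by definition.
\end{proof}

\section{Base space}\label{sec:base}

The base space is the spectrum of a distributive lattice, which plays the role of the radicals of finitely generated ideals of a ring.
Let $\C$ be a small right exact monoidal category.

\begin{definition}
  For morphisms $a$ and $b$ into $I$, write $a \leq b$ when $a^n$ factors through $\bar b$ for some $n \geq 1$.
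\end{definition}

\begin{proposition}
  The relation $\leq$ is a preorder, and the associated partially ordered set $L(\C)$ is a distributive lattice.
  Its meet is $a \otimes b$, its join is $(a,b) \colon A+B \to I$, and $a=1$ in $L(\C)$ exactly when $a$ covers.
  Moreover $ae=a$ in $L(\C)$ for every regular epimorphism $e$.
\end{proposition}
\begin{proof}
  If $a$ factors through $b$, then $a \leq b$.
  If $a^n$ factors through $\bar b$ and $b^m$ through $\bar c$, then $\bar b^{2m}$ factors through $\bar c$ by Lemma~\ref{lem:epi}, and so does $a^{2mn}$.
  Thus $\leq$ is a preorder.
  The same lemma gives $a \leq ae$; in particular $a$ and $\bar a$ are equivalent.

  If $c \leq a$ and $c \leq b$, then a power of $c$ factors through $\bar a \otimes \bar b$, which is equivalent to $a \otimes b$.
  If $a^n$ and $b^n$ factor through $\bar c$, then so does $(a,b)^{2n}$, because each summand of $(A+B)^{\otimes 2n}$ has at least $n$ factors $A$ or at least $n$ factors $B$.
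  Distributivity holds because tensor products preserve coproducts.
  The bounds are $0 \to I$ and the identity, and $1 \leq a$ means that $\bar a$ has a section.
\end{proof}

\begin{definition}
  The \emph{prime spectrum} $\Spec(\C)$ is the space of prime filters $x$ of $L(\C)$, with basic open sets $B_a=\{x \mid a \in x\}$.
\end{definition}

This is a spectral space whose lattice of compact open sets is $L(\C)$~\cite{johnstone}.
By a \emph{tensor functor} we mean a strong monoidal functor that preserves finite colimits, and that is braided when the categories are.
Tensor functors induce lattice homomorphisms, and hence continuous maps in the opposite direction.
Filtered colimits of monoidal categories are understood as bicolimits, and are computed on underlying categories.
The functor $L$ preserves them, because an inequality $a \leq b$ is witnessed by a finite diagram.

\section{Structure presheaf}\label{sec:presheaf}

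In this section $\C$ is also braided.
We obtain the structure presheaf from that of~\cite{bh} by making central morphisms idempotent.

A \emph{central idempotent} in a braided monoidal category $\D$ is a central $u \colon U \to I$ with $u \otimes U$ invertible.
We use the following facts from~\cite[Sections~2 and~5]{bh}.
Central idempotents form a semilattice under $\otimes$, in which $u \leq v$ if and only if $u$ factors through $v$, if and only if $v \otimes U$ is invertible.
The co-Kleisli category $\D\restrict{u}$, whose morphisms $M \to N$ are morphisms $M \otimes U \to N$, is monoidal and functorial in $u$.
As the comonad is idempotent, these morphisms correspond to morphisms $M \otimes U \to N \otimes U$.

The category $\Pro(\C)$ of pro-objects is again braided and right exact.
Its cofiltered limits commute with finite colimits and with tensor products.
Since idempotents split in $\C$, a pro-object $G$ is isomorphic to an object of $\C$ exactly when $\Hom(-,G)$ turns cofiltered limits into colimits.

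\begin{lemma}
  For central $a$, the limit $a^\infty \colon A^\infty \to I$ of the tower $\cdots \to a^2 \to a$ is a central idempotent in $\Pro(\C)$.
  For central $a$ and $b$ we have $(a \otimes b)^\infty = a^\infty \wedge b^\infty$, and $a^\infty \leq b^\infty$ if and only if $a \leq b$.
\end{lemma}
\begin{proof}
  By centrality, all morphisms $A^{\otimes n} \to A^{\otimes m}$ that apply $a$ to $n-m$ factors agree.
  So $a^\infty$ is central, and $a \otimes A^\infty$ is the shift of the tower, which is invertible.
  Passing to the limit, $a^\infty \otimes A^\infty$ is invertible.

  Suppose that a central idempotent $w \colon W \to I$ factors through $a$.
  Then $a$ has a section in $\Pro(\C)\restrict{w}$, so it is invertible there by Lemma~\ref{lem:central}(3).
  Hence $a \otimes W$ and $a^\infty \otimes W$ are invertible.
  Thus $w \leq a^\infty$ if and only if $w$ factors through $a$, and the remaining claims follow.
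\end{proof}

\begin{definition}
  For $a \in L(\C)$, represented by a central morphism, let $\C\restrict{a}$ be the full subcategory of $\Pro(\C)\restrict{a^\infty}$ on the objects of $\C$. Thus
  \begin{equation}\label{eq:hom}
    \C\restrict{a}(M,N) = \colim_n \C(M \otimes A^{\otimes n},N).
  \end{equation}
  We also write $\C\restrict{W}$ for $\C\restrict{a}$ when $W=B_a$.
\end{definition}

This is a presheaf of braided monoidal categories on $L(\C)$ with $\C\restrict{1}=\C$.

\begin{lemma}\label{lem:restrict}
  Let $a$ be central.
  \begin{enumerate}
    \item The functor $\C \to \C\restrict{a}$ is the localisation at the morphisms $M \otimes a$.
    \item It preserves finite colimits, and those finite limits and internal homs that exist. The category $\C\restrict{a}$ is right exact.
    \item $L(\C\restrict{a}) \simeq \{b \in L(\C) \mid b \leq a\}$ and $(\C\restrict{a})\restrict{b} \simeq \C\restrict{a \wedge b}$.
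    \item If $\C$ is abelian with noetherian objects, then so is $\C\restrict{a}$, and all its subobjects come from $\C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By~\eqref{eq:hom}, morphisms of $\C\restrict{a}$ are fractions $f \circ (M \otimes a^n)^{-1}$, and two are equal when their numerators agree for large $n$. This gives (1).
  The preservation claims follow from~\eqref{eq:hom}, since filtered colimits of sets commute with finite limits.
  Every parallel pair in $\C\restrict{a}$ is isomorphic to one from $\C$, which gives the rest of (2), as well as (4) and the surjectivity of $L(\C) \to L(\C\restrict{a})$.
  Finally, $b \leq c$ in $\C\restrict{a}$ means that some $b^n \otimes a^m$ factors through $\bar c$ in $\C$, that is, $a \wedge b \leq c$.
  Applying~\eqref{eq:hom} twice completes (3).
\end{proof}

\section{Structure sheaf}\label{sec:sheaf}

We now check that morphisms and objects glue, and identify the stalks.
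For the gluing of linear symmetric categories, see~\cite[Section~5]{brandenburg}.

\begin{proposition}\label{prop:glue}
  The functor from $\C\restrict{a \vee b}$ to the pseudo-pullback $\C\restrict{a} \times_{\C\restrict{a \wedge b}} \C\restrict{b}$ is an equivalence.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:restrict}(3) we may assume that $a \vee b=1$, with $a$ and $b$ central.
  The coequaliser that defines $\overline{(a^n,b^n)}$ is the pushout of $A^{\otimes n} \leftarrow A^{\otimes n} \otimes B^{\otimes n} \to B^{\otimes n}$: two of the four summands impose no relation by centrality, and the braiding identifies the other two.
  This pushout is $I$, as $a^n \vee b^n=1$.
  Hence $I$ is the pushout of $U \leftarrow U \otimes V \to V$ for $U=A^\infty$ and $V=B^\infty$, and
  \begin{equation}\label{eq:mv}
    \Hom(T,G) = \Hom(T \otimes U,G) \times_{\Hom(T \otimes U \otimes V,G)} \Hom(T \otimes V,G)
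  \end{equation}
  for all pro-objects $T$ and $G$. So the functor is full and faithful.

  Given objects $M,N$ of $\C$ and an isomorphism $M \otimes U \otimes V \simeq N \otimes U \otimes V$, form the pushout $G$ of $M \otimes U \leftarrow M \otimes U \otimes V \to N \otimes V$ in $\Pro(\C)$.
  Tensoring with $U$ inverts the right leg, and tensoring with $V$ the left one.
  This gives isomorphisms $G \otimes U \simeq M \otimes U$ and $G \otimes V \simeq N \otimes V$ compatible with the given one.
  We may therefore replace $G$ by $M$ or $N$ in each term on the right of~\eqref{eq:mv}.
  These terms then turn cofiltered limits in $T$ into colimits, so $G$ lies in $\C$.
\end{proof}

The \emph{stalk} at a point $x$ is $\C\restrict{x} = \colim_{a \in x} \C\restrict{a}$.
Parts (1), (2) and (4) of Lemma~\ref{lem:restrict} hold for stalks too, with the same proofs.

\begin{theorem}\label{thm:sheaf}
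  For a small right exact braided monoidal category $\C$, the presheaf $B_a \mapsto \C\restrict{a}$ extends to a stack on $\Spec(\C)$ with local stalks and global sections $\C$.
\end{theorem}
\begin{proof}
  The category $\C\restrict{0}$ is equivalent to the terminal one by~\eqref{eq:hom}.
  With Proposition~\ref{prop:glue} this gives descent for all finite covers by compact open sets, which suffices on a spectral space.
  By Lemma~\ref{lem:restrict}(3), the map $L(\C) \to L(\C\restrict{x})$ is surjective, and sends $a$ to $1$ exactly when $a \in x$.
  As $x$ is prime, a finite join in $L(\C\restrict{x})$ is $1$ only if one of its terms is.
  By Lemma~\ref{lem:epi} this says that $\C\restrict{x}$ is local.
\end{proof}

\section{Examples}\label{sec:examples}

Two examples connect Theorem~\ref{thm:sheaf} to known representations.
Algebraic spaces are always quasi-separated, and we refer to~\cite{stacks} for their basic properties.

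\begin{example}
  A central idempotent $u$ of $\C$ has $u^\infty=u$, and the pushout $\overline{(u,v)}$ of two central idempotents is another one.
  So the central idempotents form a sublattice $\ZI(\C)$ of $L(\C)$, on which our presheaf restricts to that of~\cite{bh}.
  If $\C$ is cartesian, $A \to 1$ is central when the two projections $A \times A \to A$ agree, that is, when $A$ is subterminal.
  Then $L(\C)=\ZI(\C)$, and for toposes we recover the representation of Lambek and Moerdijk~\cite{lm}.
\end{example}

\begin{example}\label{ex:coh}
  Let $X$ be a noetherian algebraic space.
  A central morphism $a$ in $\Coh(X)$ is invertible on the open subspace $X_a$ where it is surjective, and every open subspace arises in this way from an ideal.
  Deligne's formula says that the colimit~\eqref{eq:hom} is $\Hom(M|_{X_a},N|_{X_a})$.
  For schemes this is~\cite[Section~4]{brandenburg}, and both sides satisfy descent for finite families of \'etale maps from affine schemes.
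  Since coherent sheaves extend from open subspaces, $\Coh(X)\restrict{a} \simeq \Coh(X_a)$.
  In particular $a \leq b$ if and only if $X_a \subseteq X_b$, so $\Spec(\Coh(X))$ is the underlying space of $X$.
\end{example}

\section{Functoriality}\label{sec:functoriality}

This section makes the prime spectrum into a locally ringed space, and shows that it is adjoint to taking coherent sheaves.
Fix a noetherian commutative ring $k$.
Write $\cat{Rex}_k$ for the 2-category of small $k$-linear right exact symmetric monoidal categories, $k$-linear tensor functors, and monoidal natural isomorphisms.

The category $\fmod{R}$ of finitely presented modules over a commutative $k$-algebra $R$ is the free linear completion of the one-object category $R$ under finite colimits.
Hence
\begin{equation}\label{eq:free}
  \cat{Rex}_k(\fmod{R},\D) \simeq \Hom_{k\text{-alg}}(R,\End_{\D}(I)),
\end{equation}
where the right-hand side is a discrete groupoid.

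For $\D \in \cat{Rex}_k$, let $\OO(W)$ be the ring of endomorphisms of $I$ in $\D\restrict{W}$.
This is a sheaf of $k$-algebras on $\Spec(\D)$, and $f \in \OO(W)$ is invertible exactly on the compact open set $B_f \subseteq W$.
If $f+g=1$ then $(f,g)$ covers, so the rings $\OO_x$ are local.
Thus $\Spec$ takes values in locally ringed spaces over $k$.

The stack associated to $W \mapsto \fmod{\OO(W)}$ is that of finitely presented $\OO$-modules.
So~\eqref{eq:free} and Theorem~\ref{thm:sheaf} give a tensor functor
\[
  \Theta \colon \{\text{finitely presented $\OO$-modules on $\Spec(\D)$}\} \to \D.
\]
As it comes from a morphism of stacks, $\Theta$ is an equivalence as soon as all functors $\fmod{\OO_x} \to \D\restrict{x}$ are.
The next result is a global form of~\cite[Section~7]{brandenburg}.

\begin{theorem}\label{thm:adjunction}
  Let $X$ be a noetherian $k$-scheme and $\D \in \cat{Rex}_k$.
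  Then $F \mapsto \Spec(F)$ is an equivalence from $\cat{Rex}_k(\Coh(X),\D)$ to the set of morphisms $\Spec(\D) \to X$ of locally ringed spaces over $k$.
\end{theorem}
\begin{proof}
  Let $f=\Spec(F)$, using Example~\ref{ex:coh}.
  For an affine open $V \subseteq X$, both $F$ and $\Theta f^*$ restrict to functors $\Coh(V) \to \D\restrict{f^{-1}V}$ that act on scalars as $f$ does.
  By~\eqref{eq:free} there is a unique isomorphism between them.
  These isomorphisms glue to a unique isomorphism $F \simeq \Theta f^*$.

  Conversely, let $f$ be any morphism, $V \subseteq X$ affine, and $W \subseteq f^{-1}V$ compact open.
  The restriction of $\Theta f^*$ to $W$ factors through the functor $\Coh(V) \to \D\restrict{W}$ given by $\OO(V) \to \OO(W)$.
  A morphism into an affine scheme is determined by this ring map, so $\Spec(\Theta f^*)$ agrees with $f$ on $W$.
\end{proof}

\section{Finite presentation}\label{sec:fp}

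Here we introduce the finiteness axiom and verify it for coherent sheaves, first on schemes and then on algebraic spaces.

\begin{definition}\label{def:fp}
  A category $\C \in \cat{Rex}_k$ is \emph{finitely presented} when the functor $\colim_i \cat{Rex}_k(\C,\D_i) \to \cat{Rex}_k(\C,\colim_i \D_i)$ is an equivalence for every filtered diagram $(\D_i)$.
\end{definition}

\begin{lemma}\label{lem:spread}
  If $\C$ and $\C'$ are finitely presented and $\C\restrict{x} \simeq \C'\restrict{x'}$, then $\C\restrict{W} \simeq \C'\restrict{W'}$ for some neighbourhoods $W$ of $x$ and $W'$ of $x'$.
\end{lemma}
\begin{proof}
  Stalks are filtered colimits.
  So the equivalence and its inverse come from tensor functors $F \colon \C \to \C'\restrict{W_0'}$ and $G \colon \C' \to \C\restrict{W_0}$, with spectra $f$ and $g$.
  Their composites are isomorphic to restriction functors on smaller neighbourhoods $W_1$ of $x$ and $W_1'$ of $x'$.
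  By Lemma~\ref{lem:restrict}(1), they induce inverse equivalences for $W=W_1 \cap g^{-1}W_1'$ and $W'=W_1' \cap f^{-1}W_1$.
\end{proof}

\begin{proposition}\label{prop:fpscheme}
  If $X$ is a scheme of finite type over $k$, then $\Coh(X)$ is finitely presented.
\end{proposition}
\begin{proof}
  Cover $X$ by finitely many affine opens $X_\alpha$, and each $X_\alpha \cap X_\beta$ by finitely many opens that are principal in both.
  The inverse image of $X_\alpha$ under a morphism $\Spec(\D) \to X$ is locally a finite union of sets $B_f$, and hence compact.
  So such a morphism amounts to compact open sets $W_\alpha$ that cover $\Spec(\D)$, and algebra maps $\OO(X_\alpha) \to \OO(W_\alpha)$, subject to the following conditions: the two inverse images of each chosen principal open agree, these inverse images cover $W_\alpha \cap W_\beta$, and the two induced ring maps agree on each of them.
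  These are finitely many elements of $L(\D)$ and of the rings $\OO(W)$, subject to finitely many equations.
  The lattices and the rings commute with filtered colimits in $\D$, so Theorem~\ref{thm:adjunction} applies.
\end{proof}

For algebraic spaces we need \'etale descent in an arbitrary $\D \in \cat{Rex}_k$, under a hypothesis that can later be made finite.
Let $Z$ be a commutative monoid in $\D$, and $a \colon A \to Z$ a central morphism of $Z$-modules.
Write $A_n$ for the $n$th tensor power of $A$ over $Z$.
Let $\D^{(r)}$ be the category of $Z^{\otimes r}$-modules in $\D$, restricted to the central morphism $A^{\otimes r} \to Z^{\otimes r}$.
A \emph{descent datum} is an object of $\D^{(1)}$ with an isomorphism between its two images in $\D^{(2)}$ that satisfies the cocycle condition in $\D^{(3)}$.

\begin{lemma}\label{lem:descent}
  Suppose that there is a morphism $A_d \to I$ in $\D$ whose restrictions $\tau_n \colon A_n \to I$ cover for all $n \geq d$.
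  Then $\D$ is equivalent to the category of descent data.
\end{lemma}
\begin{proof}
  Put $P=\lim A_n$ in $\Pro(\D)$.
  The limit $\tau \colon P \to I$ of the $\tau_n$ is the coequaliser of $\tau \otimes P$ and $P \otimes \tau$.
  The functor $P^{\otimes r} \otimes_{Z^{\otimes r}} (-)$ embeds $\D^{(r)}$ fully into the $Z^{\otimes r}$-modules in $\Pro(\D)$.
  In these terms, $\D \to \D^{(1)}$ and the functors $\D^{(r)} \to \D^{(r+1)}$ insert a tensor factor $P$.
  They therefore make sense for all pro-objects.

  Let $M,M'$ be pro-objects, and let $g \colon P \otimes M \to P \otimes M'$ respect descent data.
  This means that the two morphisms $P \otimes P \otimes M \to P \otimes P \otimes M'$ that apply $g$ using the first or the second factor $P$ agree.
  Composing with $\tau$ in both factors shows that $(\tau \otimes M')g=f(\tau \otimes M)$ for a unique $f \colon M \to M'$.
  Composing with $\tau$ in one factor then shows that $g=P \otimes f$.
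  So $P \otimes (-)$ is full and faithful.

  Next let $\theta \colon N \otimes P \to P \otimes N$ be a descent datum, and let $q \colon N \to M$ be the coequaliser of $N \otimes \tau$ and $(\tau \otimes N)\theta$.
  By the cocycle condition $\theta_{23}\theta_{12}=\theta_{13}$, the isomorphisms $\theta_{12}$ and $\theta$ identify the pair
  \[
    N \otimes P \otimes \tau,\; N \otimes \tau \otimes P \colon N \otimes P \otimes P \to N \otimes P
  \]
  with the image under $P \otimes (-)$ of the pair that defines $M$.
  Taking coequalisers gives a $Z$-linear isomorphism $\iota \colon N \to P \otimes M$ with $\iota(N \otimes \tau)=(P \otimes q)\theta$.
  It respects descent data: after precomposition with the epimorphism $N \otimes P \otimes \tau$, the required equation is $(P \otimes P \otimes q)\theta_{23}\theta_{12}=(P \otimes P \otimes q)\theta_{13}$.

  Finally, $N=P \otimes_Z N_0$ for a module $N_0$ in $\D$.
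  By full faithfulness, $\Hom(T,M)$ is an equaliser of two maps $\Hom_Z(P \otimes T,N_0) \to \Hom_{Z \otimes Z}(P \otimes P \otimes T,N_0 \otimes Z)$.
  It thus turns cofiltered limits in $T$ into colimits, and $M$ lies in $\D$.
\end{proof}

\begin{theorem}\label{thm:fp}
  If $X$ is an algebraic space of finite type over $k$, then $\Coh(X)$ is finitely presented.
\end{theorem}
\begin{proof}
  Choose an \'etale surjection $V \to X$ from an affine scheme.
  By Zariski's main theorem, $V$ is open in a finite $X$-space $\bar V=\Spec_X Z$.
  Let $A \subseteq Z$ be an ideal that defines the complement.
  By Example~\ref{ex:coh}, $\Coh(X)^{(r)} \simeq \Coh(V^r)$, where the fibre powers $V^r$ over $X$ are schemes of finite type.

  We first find $\tau$.
  The diagonal $V \to \bar V \times_X V$ is open and closed.
  Pull the $Z$-module $[Z,\OO_X]$ back along $V \to X$ and take its component on the diagonal; this shows that its restriction to $V \subseteq \bar V$ is $\OO_V$.
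  By Deligne's formula a generator is represented by a $Z$-linear map $A_d \to [Z,\OO_X]$, that is, by a map $A_d \to \OO_X$.
  Each $\tau_n$ is surjective, because its pullback to $V$ is invertible on the diagonal component.

  Next we deduce these infinitely many conditions from finitely many.
  Choose open subspaces $\emptyset=X_0 \subseteq \cdots \subseteq X_m=X$ such that $V$ is finite over each $X_j \setminus X_{j-1}$.
  Let $\kappa_j \colon K_j \to \OO_X$ be an ideal defining the complement of $X_j$, with $K_0=0$.
  Over $X_j \setminus X_{j-1}$, the subspace $V$ is open and closed in $\bar V$.
  So after replacing $A$ by a power at the outset, the image of $A$ in $Z/K_{j-1}Z$ is an idempotent ideal over $X_j$.
  Hence $K_j^sA \subseteq A^2+K_{j-1}Z$ for some $s$.
  In other words:
  \begin{itemize}
    \item[$(*)$] for each $j$, the map $K_j^{\otimes s} \otimes A \to Z$ of $Z$-modules factors through the map $A_2 \oplus (K_{j-1} \otimes Z) \to Z$ after precomposition with a regular epimorphism.
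  \end{itemize}
  Suppose given such data in any $\D \in \cat{Rex}_k$, with $\kappa_0=0$ and $\kappa_m=1$.
  Tensoring $(*)$ with $A_n$ over $Z$ and composing with $\tau_n$ gives
  \[
    \kappa_j \wedge \tau_{n+1} \leq \tau_{n+2} \vee \kappa_{j-1}
  \]
  in $L(\D)$ for all $n \geq d$.
  By induction on $j$ we get $\kappa_j \wedge \tau_{n+1} \leq \tau_{n+2}$, and so $\tau_{n+1} \leq \tau_{n+2}$.
  Thus, if $(*)$ holds and $\tau_{d+1}$ covers, then Lemma~\ref{lem:descent} applies.

  Now let $F \colon \Coh(X) \to \D=\colim \D_i$ be a tensor functor.
  The images of $Z$, $A \to Z$, $\tau_d$, the $\kappa_j$, and the factorisations $(*)$ lift to some $\D_i$, in such a way that $\tau_{d+1}$ covers.
  So $\D_i$ and all later stages are equivalent to their categories of descent data.
  The functor $F$ induces functors $\Coh(V^r) \to \D^{(r)}=\colim \D_i^{(r)}$ for $r=1,2,3$ that commute with the face functors.
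  By Proposition~\ref{prop:fpscheme} they lift to some stage, and commute with the face functors there.
  No coherence conditions arise, because isomorphisms between tensor functors out of $\Coh(V^r)$ are unique by Theorem~\ref{thm:adjunction}.
  Passing to descent data gives a lift $\Coh(X) \to \D_i$ of $F$.

  It remains to treat isomorphisms between functors $F,F' \colon \Coh(X) \to \D_i$.
  Consider an isomorphism of monoids $\varphi \colon FZ \to F'Z$ that matches the open sets defined by $FA$ and $F'A$, and under which the two morphisms $\Spec(\D_i^{(r)}) \to V^r$ agree for $r=1,2,3$.
  By Theorem~\ref{thm:adjunction} and Lemma~\ref{lem:descent}, it induces an isomorphism $F \simeq F'$.
  By the same uniqueness, every isomorphism $\alpha \colon F \to F'$ is induced by $\varphi=\alpha_Z$.
  Such a $\varphi$ in the colimit lifts to some stage, and two lifts agree at a later stage.
  So the same holds for $\alpha$.
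\end{proof}

\section{Schemes}\label{sec:schemes}

This section proves the first half of the main theorem.
Let $\C$ be a small $k$-linear abelian right exact monoidal category with noetherian objects that satisfies (S1) and (S2).
No braiding is given, so we construct the stalks by hand before we can use Theorem~\ref{thm:sheaf}.

Fix a maximal ideal $\m$.
The morphisms into $I$ whose image is not contained in $\m$ are closed under tensor products, because $I/\m \otimes I/\m \simeq I/\m$.
They form a prime filter $x_\m$ of $L(\C)$.
The category $\cat{F}$ of central morphisms in $x_\m$ is cofiltered: $\overline{a \otimes b}$ maps to $a$ and $b$, and $a^2 \to a$ equalises any parallel pair $a \to b$ by Lemma~\ref{lem:central}(2).
Define a left exact functor
\[
  \Gamma(M) = \Gamma_\m(M) = \colim_{a \in \cat{F}} \C(A,M).
\]
Every $\varphi \colon A \to M$ has the same class as $\varphi \otimes a$ and $a \otimes \varphi$.
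So $[\varphi] \cdot [\psi]=[\varphi \otimes \psi]$, for representatives with the same domain, makes $\Gamma$ lax monoidal.
For $f \colon A \to I$, the morphisms $f \otimes A$ and $A \otimes f$ have the same composite with $a$, and so $f \otimes A \otimes a=A \otimes f \otimes a$ by Lemma~\ref{lem:central}(1).
Hence $[f] \cdot [\varphi]=[\varphi] \cdot [f]$.
Thus $R=\Gamma(I)$ is a commutative ring, and $\Gamma$ is a lax monoidal functor to $R$-modules.

\begin{lemma}\label{lem:exact}
  The functor $\Gamma$ is exact.
  We have $\Gamma(M)=0$ if and only if $JM=0$ for some ideal $J \not\subseteq \m$.
  The maps $\Gamma(a \otimes N)$ are invertible for $a \in \cat{F}$.
\end{lemma}
\begin{proof}
  Every morphism $\psi \colon J \to I$ from an ideal $j \colon J \to I$ is central, because $j$ is monic and central:
  \[
    j(\psi \otimes J)=\psi(J \otimes j)=\psi(j \otimes J)=j(J \otimes \psi).
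  \]
  Let $M \to N$ be epic and let $\varphi \colon A \to N$ represent an element of $\Gamma(N)$.
  By (S1), there is a morphism from an ideal $J$ to the pullback $M \times_N A$ whose composite $\psi \colon J \to A \to I$ does not land in $\m$.
  Then $\psi \to a$ is a morphism in $\cat{F}$ along which $\varphi$ lifts to $M$.
  So $\Gamma$ is exact.

  If $JM=0$ with $J \not\subseteq \m$, represent an element of $\Gamma(M)$ by $\varphi \colon A \to M$ where $a$ lands in $J$. Then $[\varphi]=[a \otimes \varphi]=0$.
  Conversely, $\Gamma(I/\m) \neq 0$ by the definition of $\cat{F}$.
  So if $\Gamma(M)=0$, there is no epimorphism from $M$ to the simple object $I/\m$, and (S2) applies.

  The kernel of $a \otimes N$ is annihilated by the image of $a$, since $a \otimes A \otimes N=A \otimes a \otimes N$.
  So $\Gamma(a \otimes N)$ is injective.
  It is surjective because it sends $[g \otimes \varphi]$ to $[\varphi]$, for $\varphi \colon B \to N$ and $g \colon b \to a$ in $\cat{F}$.
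\end{proof}

\begin{lemma}\label{lem:invert}
  If a right exact additive functor $G$ on $\C$ inverts $a \otimes N$ for all $a \in \cat{F}$ and all $N$, then it inverts every morphism that $\Gamma$ inverts.
\end{lemma}
\begin{proof}
  If $\Gamma(K)=0$, then $G$ inverts the zero morphism $J \otimes K \to K$ for some $J \not\subseteq \m$, so $G(K)=0$.
  This settles epimorphisms.
  If $\Gamma$ inverts $M' \subseteq M$, then $JM \subseteq M'$ for some $J \not\subseteq \m$.
  In the sequence $J \otimes M' \to J \otimes M \to M' \to M$, the functor $G$ inverts both composites of two consecutive morphisms, and hence all three morphisms.
\end{proof}

\begin{proposition}\label{prop:strong}
  The ring $R$ is noetherian, and $\Gamma \colon \C \to \fmod{R}$ is strong monoidal.
  For every $M$ there are $a,b \in \cat{F}$ and a morphism $\operatorname{coker}(B^{\oplus s} \to A^{\oplus r}) \to M$ that $\Gamma$ inverts.
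\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:exact}, $\Gamma(A)$ is free on the class of the identity for $a \in \cat{F}$.
  So every finitely generated submodule of $\Gamma(M)$ is $\Gamma(M')$ for the image $M'$ of some $A^{\oplus r} \to M$.
  As $\Gamma$ preserves finite sums of subobjects and $M$ is noetherian, $\Gamma(M)$ is noetherian.
  Choosing generators of $\Gamma(M)$, and then generators for the kernel of $A^{\oplus r} \to M$, gives the last claim.

  The map $\Gamma(M) \otimes_R \Gamma(N) \to \Gamma(M \otimes N)$ is invertible for $M=A$ by Lemma~\ref{lem:exact}, and so for the cokernels above by right exactness.
  Lemma~\ref{lem:invert} with $G=\Gamma(- \otimes N)$ extends this to all $M$.
\end{proof}

\begin{proposition}
  The category $\C$ has a symmetry.
\end{proposition}
\begin{proof}
  If $M \neq 0$, the largest ideal annihilating $M$ lies in some $\m$, and then $\Gamma_\m(M) \neq 0$.
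  So the exact functors $\Gamma_\m$ are jointly faithful and jointly reflect isomorphisms.

  Let $G \subseteq (M \otimes N) \oplus (N \otimes M)$ be the sum of the images of the morphisms
  \[
    (\varphi \otimes \psi \otimes a,\; \psi \otimes \varphi \otimes a) \colon A^{\otimes 3} \to (M \otimes N) \oplus (N \otimes M)
  \]
  for all central $a$ and all $\varphi \colon A \to M$ and $\psi \colon A \to N$.
  This is a finite sum, as objects are noetherian.
  A central morphism $a$ of modules satisfies
  \[
    a(z)\, x \otimes y = a(x)\, z \otimes y = a(y)\, z \otimes x = a(z)\, y \otimes x.
  \]
  So $\Gamma_\m(G)$ lies in the graph of the swap map of modules, for every $\m$.
  Taking $a \in \cat{F}$ shows that it is the whole graph.
  Hence $G$ is the graph of an isomorphism $M \otimes N \to N \otimes M$ that every $\Gamma_\m$ sends to the swap map.
  Naturality and the axioms of a symmetry follow from joint faithfulness.
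\end{proof}

Equip $\C$ with any symmetry, so that Section~\ref{sec:functoriality} applies.

\begin{proposition}\label{prop:stalks}
  The functors $\fmod{\OO_x} \to \C\restrict{x}$ are equivalences, and hence so is $\Theta$.
  The symmetry of $\C$ is unique.
\end{proposition}
\begin{proof}
  First let $x=x_\m$.
  As $\cat{F}$ is closed under tensor powers, \eqref{eq:hom} gives $\C\restrict{x}(I,-)=\Gamma_\m$.
  So $\OO_x=R$ and $I$ is projective in $\C\restrict{x}$, which makes $\fmod{R} \to \C\restrict{x}$ full and faithful.
  It is essentially surjective by Proposition~\ref{prop:strong} and Lemma~\ref{lem:invert}, applied to $\C \to \C\restrict{x}$.
  In particular each $\Gamma_\m$ sends the chosen symmetry to the swap map, which determines it.

  For an arbitrary point $y$, the ideals not in $y$ are closed under finite sums, so they all lie in one maximal ideal $\m$.
  Every morphism into $I$ equals its image in $L(\C)$, so $x_\m \subseteq y$.
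  Therefore $\C\restrict{y}$ is a stalk of $\C\restrict{x_\m} \simeq \fmod{R}$, and Example~\ref{ex:coh} applies.
\end{proof}

\begin{theorem}\label{thm:schemes}
  A small $k$-linear abelian right exact monoidal category with noetherian objects is monoidally equivalent to $\Coh(X)$ for a scheme $X$ of finite type over $k$ if and only if it satisfies \textup{(S1)} and \textup{(S2)} and is finitely presented.
\end{theorem}
\begin{proof}
  On a noetherian scheme, a section of $M$ over the open set defined by an ideal $J$ extends to a morphism $J^n \to M$~\cite[Proposition~4]{deligne:appendix}. This gives (S1).
  Nakayama's lemma gives (S2), and Proposition~\ref{prop:fpscheme} gives finite presentation.

  Conversely, by Proposition~\ref{prop:stalks} it suffices to show that each point $x$ of the compact space $X=\Spec(\C)$ has a neighbourhood that is a scheme of finite type.
  By finite presentation, the functor $\C \to \C\restrict{x} \simeq \fmod{\OO_x}$ factors through some $F \colon \C \to \fmod{S}$, for a finitely generated subalgebra $S \subseteq \OO_x$.
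  The inclusion lifts to $S \to \OO(W)$ for a neighbourhood $W$ of $x$, giving $G \colon \fmod{S} \to \C\restrict{W}$.
  The functor $GF$ and the restriction functor become isomorphic in the stalk, and so they are isomorphic after shrinking $W$.

  On spectra, the inclusion of $W$ therefore factors as $g \colon W \to \Spec(S)$ followed by $f \colon \Spec(S) \to X$.
  So $W$ is a retract of the scheme $V=f^{-1}W$ in the category of locally ringed spaces.
  The idempotent $gf$ of $V$ is also split by its equaliser with the identity, which is a closed subscheme of $V$.
  Splittings are unique, so $W$ is isomorphic to this scheme.
\end{proof}

\begin{example}
  Let $k$ be a field.
  Sheaves of finite-dimensional vector spaces on the Sierpi\'nski space satisfy (S1) but not (S2).
  Finite-dimensional representations of $\mathbb{Z}/p$ in characteristic $p$ satisfy (S2) but not (S1).
  The quotient of $\Coh(\mathbb{A}^2)$ by the sheaves of finite length satisfies both, but its spectrum is the plane without its closed points, which is not a scheme.
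\end{example}

\section{Algebraic spaces}\label{sec:spaces}

The stalks of $\Coh(X)$ for an algebraic space $X$ need not be categories of modules, but their completions are.
In this section we show that finite presentation turns such a completion into an \'etale neighbourhood.
Let $k$ be excellent. We use three known results.
\begin{itemize}
  \item \emph{Approximation}~\cite{cdj}, \cite[Tag~07XB]{stacks}.
  Consider a groupoid-valued functor on $k$-algebras that preserves filtered colimits, and an object $\xi$ over a complete noetherian local $k$-algebra $\hat R$ whose residue field is finitely generated over $k$ as a field.
  Then there are a local ring $R$ essentially of finite type over $k$ with the same Hilbert function as $\hat R$, and an object $\xi'$ over $R$, such that $(R,\xi')$ and $(\hat R,\xi)$ are isomorphic modulo the squares of the maximal ideals.
  (Apply the cited lemma over a localised polynomial ring over $k$ with the same residue field as $\hat R$.)
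  \item \emph{Tannaka duality}~\cite[Theorem~1.1]{hr}.
  For algebraic spaces $T$ and $Y$ of finite type over $k$, pullback gives an equivalence $\Hom_k(T,Y) \simeq \cat{Rex}_k(\Coh(Y),\Coh(T))$.
  \item \emph{Pushouts}~\cite[Theorems~B and~C]{rydh}.
  For an open immersion $V' \to V$ and an \'etale morphism $V' \to Y$ of algebraic spaces of finite type over $k$, the pushout $X$ is such a space.
  It contains $Y$ as an open subspace with inverse image $V'$, the map $V \to X$ is \'etale and an isomorphism over $X \setminus Y$, and $\Coh(X) \simeq \Coh(Y) \times_{\Coh(V')} \Coh(V)$.
\end{itemize}

Let $\C \in \cat{Rex}_k$ be abelian with noetherian objects, and let $\E=\C\restrict{x}$ be a stalk.
Because $\E$ is local, it has a unique maximal ideal $\m$.
Write $\E_n$ for the monoidal category of objects annihilated by $\m^n$, with unit $I/\m^n$, and write $\E^\circ=\E\restrict{\m}$ for the restriction to the complement of the closed point.

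\begin{definition}
  Suppose $\C$ is closed.
  A \emph{chart} at $x$ is a tensor functor $G \colon \E \to \fmod{R}$, for a noetherian local ring $(R,\n)$, that is faithful and exact, preserves internal homs, sends $\m$ to $\n$, and restricts to equivalences $\E_n \simeq \fmod{R/\n^n}$.
\end{definition}

The following lemma is an abstract form of formal gluing~\cite{mb}.

\begin{lemma}\label{lem:formal}
  A chart induces an equivalence $\E \simeq \E^\circ \times_{\fmod{R}^\circ} \fmod{R}$.
\end{lemma}
\begin{proof}
  The functor is faithful because $G$ is.
  All functors involved preserve internal homs, so for fullness it suffices to consider morphisms out of $I$.
  Let $b \colon \m^{\otimes n} \to I$, and let $s \colon \m^{\otimes n} \to N$ and $t \colon R \to GN$ agree in $\fmod{R}^\circ$.
  Increasing $n$, we have $Gs=t \circ Gb$.
  Form the pushout $N'$ of $s$ and $b$.
  Then $t$ defines a retraction of $GN \to GN'$.
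  So $N \to N'$ is monic with cokernel $I/\m^n$, and the retraction corresponds to a section $R/\n^n \to GN'$.
  Now $G$ is bijective on $\Hom(I/\m^n,N')$, because it preserves $[I/\m^n,N']$, which lies in $\E_n$.
  Hence the section and the retraction come from $\E$.
  The composite $I \to N' \to N$ induces $s$ and $t$.

  Next take $M \in \E$, a module $N$, and an isomorphism $N \to GM$ in $\fmod{R}^\circ$.
  It is represented by a map $N \to G[\m^{\otimes n},M]$.
  As $[\m^{\otimes n},M] \simeq M$ in $\E^\circ$, we may assume that it is a map $N \to GM$, whose kernel and cokernel then have finite length.
  By the Artin--Rees lemma, $N \to GM \oplus N/\n^lN$ is injective for large $l$.
  Its codomain is $G(M \oplus T)$ for some $T \in \E_l$.
  Its cokernel has finite length, so the quotient map comes from a morphism out of $M \oplus T$.
  The kernel of that morphism is the required object.
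\end{proof}

For the next three lemmas, assume that $\C$ satisfies (A1) and (A2) and is finitely presented.
By Lemma~\ref{lem:restrict}, (A1) passes to $\E$.

\begin{lemma}\label{lem:complete}
  There is a chart $\Lambda \colon \E \to \fmod{\hat R}$ with $\hat R$ complete.
\end{lemma}
\begin{proof}
  By (A2) the unit generates $\E_n$.
  Given an epimorphism $M \to I/\m^n$ in $\E_n$, some composite $I/\m^n \to M \to I/\m^n$ therefore avoids the maximal ideal.
  It is then epic and central, and so invertible.
  Thus the unit is a noetherian projective generator, and $\E_n \simeq \fmod{R_n}$ for the artinian local ring $R_n=\End(I/\m^n)$.
  Here $R_n$ is the quotient of $R_{n+1}$ by the $n$th power of its maximal ideal.
  So $\hat R=\lim R_n$ is a complete noetherian local ring, and $\Lambda M=\lim \Hom(I,M/\m^nM)$ is a tensor functor to $\fmod{\hat R} \simeq \lim \fmod{R_n}$.

  To see that $\Lambda$ is exact, let $N' \subseteq N$, fix $l$, and put $Q=N/\m^lN'$.
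  The object $[I/\m,Q]$ is the largest subobject of $Q$ annihilated by $\m$.
  By (A1) it embeds into $Q/\m^nQ$ for large $n$.
  So $\m^nQ$ contains no nonzero subobject annihilated by a power of $\m$, and therefore $N' \cap \m^nN \subseteq \m^lN'$.
  This implies that $\Lambda N' \to \Lambda N$ is injective.

  Axiom (A1) also gives $\Lambda[M,N] \simeq \lim \Hom(M,N/\m^nN) \simeq \Hom(\Lambda M,\Lambda N)$.
  Finally, if $\Lambda M=0$, then $\Lambda$ kills $[M,M]$, and hence the image $I/J$ of the unit $I \to [M,M]$.
  So $J \not\subseteq \m$, that is, $J=I$ and $M=0$.
  Thus $\Lambda$ is faithful.
\end{proof}

\begin{lemma}\label{lem:algebraise}
  There is a chart $F \colon \E \to \fmod{R}$ with $R$ essentially of finite type over $k$.
\end{lemma}
\begin{proof}
  Let $K=\End(I/\m)$ be the residue field of $\hat R$.
  The functor $\C \to \fmod{K}$ factors through $\fmod{K_0}$ for a finitely generated subfield $K_0$.
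  As $\fmod{K_0} \to \fmod{K}$ is faithful and exact, the functor $\C \to \fmod{K_0}$ factors through $\E$ and kills the inclusion of $\m$.
  It therefore induces a section $K \to K_0$ of the inclusion, and $K=K_0$.

  Now apply approximation to $\cat{Rex}_k(\C,\fmod{(-)})$ and the chart $\Lambda$ of Lemma~\ref{lem:complete}.
  This gives a tensor functor $F \colon \C \to \fmod{R}$ that agrees with $\Lambda$ modulo $\n^2$.
  By Nakayama's lemma $F$ factors through $\E$, and it maps $\m$ into $\n$.
  So its reduction modulo $\n^n$ factors through $\E_n$, and is given by a ring map $R_n \to R/\n^n$ as in~\eqref{eq:free}.
  These maps are bijective for $n=2$, hence surjective for all $n$, and hence bijective because the Hilbert functions agree.
  Thus $F$ followed by completion is $\Lambda$.
  Completion is faithfully flat, so $F$ is a chart.
\end{proof}

The next lemma takes the place of openness of versality.
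For a $k$-derivation $\partial \colon R \to N$, let $F_\partial \colon \C \to \fmod{R \oplus N}$ be $F$ followed by base change along the map $1+\partial$ to the trivial square-zero extension.

\begin{lemma}\label{lem:derivation}
  If $N$ is any $R$-module and $F_\partial \simeq F_0$, then $\partial=0$.
\end{lemma}
\begin{proof}
  The image of $\partial$ lies in a finitely generated submodule.
  Because $\C$ is finitely presented, we may therefore assume that $N$ is finitely generated.
  Let $S$ be the quotient of $R \oplus N$ by the $n$th power of its maximal ideal.
  Over $S$, the two functors send a scalar $c \in \End(I/\m^n)=R/\n^n$ to $c+\partial c$ and to $c$.
  Isomorphic functors agree on scalars, so $\partial c$ vanishes in $S$ for all $n$.
  Krull's intersection theorem gives $\partial=0$.
\end{proof}

\begin{theorem}\label{thm:spaces}
  Let $k$ be excellent.
  An abelian category $\C \in \cat{Rex}_k$ with noetherian objects is equivalent to $\Coh(X)$ for an algebraic space $X$ of finite type over $k$ if and only if it satisfies \textup{(A1)} and \textup{(A2)} and is finitely presented.
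\end{theorem}
\begin{proof}
  For $\Coh(X)$, axiom (A1) can be checked on an affine \'etale cover, where it follows from the Artin--Rees lemma.
  Axiom (A2) holds because any closed subspace of $X$ is an affine scheme near a generic point.
  Theorem~\ref{thm:fp} gives finite presentation.

  Conversely, call an open set $U \subseteq \Spec(\C)$ algebraic when $\C\restrict{U} \simeq \Coh(Y)$ for an algebraic space $Y$ of finite type.
  The union of two algebraic open sets is algebraic: Tannaka duality identifies the two spaces on the overlap, and Proposition~\ref{prop:glue} applies.
  The space $\Spec(\C)$ is noetherian because $I$ is, so there is a largest algebraic open set $U$, with space $Y$.
  Suppose that $x$ is a generic point of its complement.
  We will find an algebraic neighbourhood of $x$, which is a contradiction.

  Take the chart $F$ at $x$ from Lemma~\ref{lem:algebraise}.
  By finite presentation it comes from a functor $\C \to \Coh(V)$, where $V$ is an affine scheme of finite type with local ring $R$ at a point $v$.
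  Let $V' \subseteq V$ be the inverse image of $U$.
  By Tannaka duality, the induced functor $\Coh(Y) \to \Coh(V')$ is pullback along a morphism $\pi \colon V' \to Y$.
  In $\Spec(\E)$ the set $U$ is the complement of the closed point, and $F\m=\n$.
  So $V'$ contains every prime $\q \neq \n$ of $R$, but not $v$.

  We claim that $\pi$ is \'etale at each such $\q$.
  Pullback $\Coh(Y) \to \fmod{R_\q}$ is exact because $F$ is, and so it is exact on quasi-coherent sheaves.
  For an \'etale map $g$ from an affine scheme to $Y$, every quasi-coherent sheaf $M$ on that scheme is naturally a retract of $g^*g_*M$.
  Hence exactness persists after base change along $g$, and $\pi$ is flat at $\q$.

  To see that $\pi$ is unramified, let $N$ be the residue field at $\q$, and $\partial \colon R_\q \to N$ a derivation over $Y$.
  The morphisms $\Spec(R_\q \oplus N) \to Y$ given by $\partial$ and by $0$ agree.
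  So the localisations of $F_\partial$ and $F_0$ at $\q$ are isomorphic, by an isomorphism that is the identity modulo $N$.
  The kernel of $F_\partial M \to FM$ is $FM \otimes_R N$, which localisation at $\q$ does not change. Hence
  \[
    F_\partial M = FM \times_{(FM)_\q} (F_\partial M)_\q,
  \]
  and likewise for $F_0$.
  This gives a monoidal isomorphism $F_\partial \simeq F_0$ over $R \oplus N$, so $\partial=0$ by Lemma~\ref{lem:derivation}.
  The claim follows.

  The closure of the locus where $\pi$ is not \'etale thus misses $v$, and after shrinking $V$ the morphism $\pi$ is \'etale.
  Let $X$ be the pushout of $Y \leftarrow V' \to V$.
  We obtain a tensor functor $\C \to \Coh(X)$.
  It induces $\Phi \colon \E \to \E'$, where $\E'$ is the stalk of $\Coh(X)$ at the image of $v$.
  Pullback $\E' \to \fmod{R}$ is a chart, because $V \to X$ is \'etale and an isomorphism over $X \setminus Y$, and hence over all thickenings of $X \setminus Y$.
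  Its composite with $\Phi$ is $F$.

  Both $\E^\circ$ and $\E'^\circ$ are obtained from $\Coh(Y)$ by inverting a filter of ideals, and $\Phi$ shows that the first filter is contained in the second.
  Conversely, take an ideal in the second filter and extend it to an ideal $J$ of $\C$.
  Then $FJ$ contains some $\n^n$.
  As $F$ is faithful and exact, $J$ contains $\m^n$ in $\E$, so it is inverted in $\E^\circ$.
  Thus $\E^\circ \simeq \E'^\circ$.
  Lemma~\ref{lem:formal}, applied to both charts, now shows that $\Phi$ is an equivalence.
  By Theorem~\ref{thm:fp} and Lemma~\ref{lem:spread}, the point $x$ has an algebraic neighbourhood.
\end{proof}

The corollary in the introduction follows.
Theorems~\ref{thm:schemes} and~\ref{thm:spaces} determine the essential image of $X \mapsto \Coh(X)$, and this assignment is full and faithful by Theorem~\ref{thm:adjunction} for schemes and by Tannaka duality for algebraic spaces.

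\section{Further work}\label{sec:further}

The main theorem stops short of stacks, and its finiteness axiom is not elementary. This leaves some questions.
\begin{itemize}
  \item Axiom (A1) holds on noetherian algebraic stacks, whereas (A2) rules out nontrivial representations of stabilisers. Are algebraic stacks with quasi-affine diagonal characterised by replacing (A2) with a Tannakian condition on the categories $\E_n$?
  \item Is (A1) needed in full in Theorem~\ref{thm:spaces}, or does Krull's intersection theorem suffice for a finitely presented category?
  \item For $k=\mathbb{Z}$ or a field, is it enough to require (A2) at closed points?
\end{itemize}
The sheaf representation itself also invites further study.
\begin{itemize}
  \item The space $\Spec(\C)$ exists without a braiding, but unlike~\cite{bh} our structure sheaf uses one. What replaces Theorem~\ref{thm:sheaf} for categories such as bimodules?
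  \item Theorem~\ref{thm:sheaf} needs no linear structure. Does it lead to axioms for sheaves on schemes over monoids or semirings?
\end{itemize}

\end{document}
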